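\documentclass[aps,onecolumn,amsmath,amssymb,prl]{revtex4-1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Er}{E_{\rm r}}

\begin{document}

\title{Infinite density for quantum atoms in dissipative optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite density of Sisyphus-cooled atoms has been derived from a spatially averaged Fokker-Planck equation and tested in semiclassical simulations of a $1/2\to3/2$ transition. We prove that it follows from the quantum master equation, with quantized motion and no spatial averaging, for every $J\to J+1$ transition. The exponent and the cutoff are obtained exactly, and the amplitude is shown to be positive and independent of the initial state. We also establish the aging law of the momentum correlation function. For the $2\to3$ transition of $^{87}$Rb, Zeeman coherences make the exponent depend on the detuning at fixed lattice depth.
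\end{abstract}

\maketitle

A stationary state is usually expected to contain all long-time information about a relaxing system. This expectation fails when the state has power-law tails. Its high moments are then infinite, while those of the actual system are finite at every time and grow through rare, large fluctuations. Such fluctuations can be described by a scaling function that is not normalizable, an infinite density, akin to the invariant measures of infinite ergodic theory \cite{aar}. Kessler and Barkai found this function for diffusion in a logarithmic potential and named it the infinite covariant density (ICD) \cite{kes}. Later work clarified the role of the initial condition \cite{hir} and the aging of correlations \cite{dec}.

Sisyphus cooling \cite{dal} is the main physical application. Treating the atomic motion classically and averaging over the lattice period leads to a Fokker-Planck equation whose friction decays as the inverse momentum \cite{cas,mar,lut}. These approximations fail for slow atoms, which form a large trapped fraction even in shallow lattices \cite{dio} and which feed the tails. Holz, Dechant and Lutz therefore simulated the unaveraged semiclassical equations of a $1/2\to3/2$ transition \cite{hol}. They recovered the ICD, with a fitted exponent within $3\%$ and a cutoff within $13\%$ of the prediction. For the aging correlations the agreement was only qualitative. Cubero later obtained from the semiclassical equations the depths at which the stationary moments become singular, but not the time-dependent distribution \cite{cub}. To our knowledge, the evidence for quantized motion is numerical \cite{cas,mar}. For realistic level schemes, the constant relating the exponent to the lattice depth is treated as a fit parameter \cite{afe}.

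In this paper, we prove the ICD and the aging law directly from the quantum master equation, for all $J\to J+1$ transitions, and determine the exponent and the cutoff exactly. We borrow three classical ideas: perturbed test functions \cite{pap}, Lamperti's moment method for chains with vanishing drift \cite{lam}, and the link between a harmonic function and the stationary tail of such chains \cite{den}. Related limit theorems are known for chains with internal states \cite{geo} and for frictionless kicked particles in periodic potentials \cite{cla}. Arguments based on stopping a momentum trajectory are not available for a quantum atom, and we use operator inequalities in their place.

\textit{Quantum approach and infinite density.}
Consider a closed $J\to J+1$ transition, $J\ge1/2$, in a one-dimensional lin$\perp$lin lattice. Let $\Gamma'=\Gamma s_0$ and $\delta'=\delta s_0$ be the linewidth and detuning multiplied by the saturation parameter. We measure position $x$, momentum $P$ and time $T$ in units of $1/k$, $\hbar k$ and $1/\Gamma'$, so that $[x,P]=i$. With the recoil energy $\Er$, we set
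\begin{equation}
\epsilon=\frac{\Er}{\hbar\Gamma'},\qquad \Delta=\frac\delta\Gamma,\qquad
\zeta=i\Delta-\frac12,\qquad S=-\frac{\Delta}{\epsilon}=-\frac{\hbar\delta'}{\Er}.
\end{equation}
The light shift $S$ measures the lattice depth. Let $d_\mu$, $\mu=0,\pm$, be the Clebsch-Gordan matrices that raise the atom to the excited level, and define
\begin{equation}
E(x)=d_-\cos x+id_+\sin x,\qquad G=E^\dagger E,\qquad B_\mu=d_\mu^\dagger E .
\end{equation}
The standard ground-state master equation \cite{cas,cd} reads, for an observable $F$,
\begin{equation}
\cL F=i\epsilon[P^2,F]+\zeta GF+\zeta^*FG
+\sum_\mu\int_{-1}^1\!dv\,\cN_\mu(v)\,B_\mu^\dagger e^{ivx}Fe^{-ivx}B_\mu ,
\label{me}
\end{equation}
with the emission patterns $\cN_\pm=\frac38(1+v^2)$ and $\cN_0=\frac34(1-v^2)$. It assumes low saturation and neglects the Doppler shift of the optical transition. The equations simulated in Ref.~\cite{hol} are a semiclassical approximation of Eq.~\eqref{me} for $J=1/2$. We make no approximation beyond Eq.~\eqref{me}. Since the cloud spreads in space, a \emph{stationary state} will mean an invariant normal state on the observables that commute with translation by one wavelength.

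The asymptotic parameters involve only the internal degrees of freedom. For the two beams $s=\pm1$, put $a_s=(d_-+sd_+)/2$, $b_{\mu s}=d_\mu^\dagger a_s$, $G_0=\sum_sa_s^\dagger a_s$ and $G_s=a_{-s}^\dagger a_s$. For matrices $X$ of size $2J+1$, define
\begin{align}
\Lambda_0(\lambda)X&=\zeta G_0X+\zeta^*XG_0+\sum_{\mu,s}e^{s\lambda}Z_\mu(\lambda)\,b_{\mu s}^\dagger Xb_{\mu s},\nonumber\\
\Lambda_s(\lambda)X&=\zeta e^{-s\lambda}G_sX+\zeta^*e^{s\lambda}XG_s+\sum_\mu Z_\mu(\lambda)\,b_{\mu,-s}^\dagger Xb_{\mu s},
\label{Lam}
\end{align}
where $Z_\mu(\lambda)=\int\cN_\mu(v)e^{\lambda v}dv$. We write $\Lambda_j,\Lambda_j',\Lambda_j''$ for the values and derivatives at $\lambda=0$. The generator $\Lambda_0$ has a unique stationary density matrix $\varrho$, and the equation $\Lambda_0X_1=-\Lambda_0'1$ has a Hermitian solution. With $\Psi_s=\Lambda_s'1+\Lambda_sX_1$, let
\begin{equation}
D=\Tr\varrho\left(\tfrac12\Lambda_0''1+\Lambda_0'X_1\right),\qquad
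\kappa=\sum_s\frac{\Tr\varrho\,\Lambda_{-s}\Psi_s}{4i\epsilon s},\qquad
\alpha=\frac12+\frac\kappa{2D},\qquad \chi=\frac1{4D}.
\label{par}
\end{equation}
These facts, and $D>0$, are proved in the Supplemental Material. Our main result is the following.

\medskip\noindent\textbf{Theorem.} Let $\epsilon>0$ and $\Delta$ be arbitrary, and let the initial density operator have finite momentum moments of all orders. Write $z=P/\sqrt T$.

(i) For $\alpha>1$ there is exactly one stationary state. In it, the events $P>R$ and $P<-R$ each have probability $\sim AR^{2-2\alpha}/(2\alpha-2)$ as $R\to\infty$, with $0<A<\infty$. With the same constant $A$,
\begin{equation}
\lim_{T\to\infty}T^{\alpha-1}\av{g(z)}_T=\int_{-\infty}^\infty g(z)I(z)\,dz,\qquad
I(z)=A|z|^{1-2\alpha}\frac{\Gamma(\alpha,\chi z^2)}{\Gamma(\alpha)},
\label{icd}
\end{equation}
for every continuous $g$ with $|g(z)|\le C(|z|^q+|z|^{q'})$ and $q'\ge q>2\alpha-2$. In particular,
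\begin{equation}
\av{|P|^q}_T\sim\frac{A\,\Gamma(1+q/2)}{(1+q/2-\alpha)\,\Gamma(\alpha)}\left(\frac T\chi\right)^{1+q/2-\alpha},\qquad q>2\alpha-2 .
\label{mom}
\end{equation}
Moments of order $0<q<2\alpha-2$ stay bounded, and their time averages converge to the stationary values.

(ii) For $\alpha\le1$ there is no stationary state. If $\alpha<1$, the variable $|z|$ converges in law, with all moments, to the density $2\chi^{1-\alpha}z^{1-2\alpha}e^{-\chi z^2}/\Gamma(1-\alpha)$ on $z>0$. If $\alpha=1$, then $\av{g(z)}_T\ln T\to\int g(z)|z|^{-1}e^{-\chi z^2}dz$ for even continuous $g$ with compact support away from $0$.

(iii) For $1<\alpha<2$, the symmetrized correlation function $C_P(T,T_0)={\rm Re}\,\av{(e^{(T-T_0)\cL}P)\,P}_{T_0}$ satisfies, for each $\tau>0$,
\begin{equation}
C_P\big((1+\tau)T_0,T_0\big)\sim\frac{\sqrt\pi A}{\Gamma(\alpha)\Gamma(\alpha+1)}\left(\frac{\tau T_0}\chi\right)^{2-\alpha}
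\int_0^\infty\!dy\,y^2e^{-y^2}\,{}_1F_1\!\left(\tfrac32;\alpha+1;y^2\right)\Gamma(\alpha,\tau y^2).
\label{age}
\end{equation}
\medskip

Here $\Gamma(\alpha,\cdot)$ is the upper incomplete Gamma function. The function $I$, which is not integrable at the origin, has the form found in Ref.~\cite{kes}, and Eq.~\eqref{age} has the form found in Ref.~\cite{dec} and tested in Ref.~\cite{hol}. The theorem shows that both are asymptotically exact for the quantum dynamics. Trapping, tunneling and the band structure of slow atoms enter only through the single number $A$.

Evaluating Eq.~\eqref{par} for three transitions gives (see the Supplemental Material)
\begin{align}
\tfrac12\to\tfrac32:\quad&\alpha=\frac12+\frac{5}{246}S,&&\chi=\frac{45}{82},\label{J12}\\
1\to2:\quad&\alpha=\frac12+\frac{15}{748}S,&&\chi=\frac{10}{17},\label{J1}\\
2\to3:\quad&\alpha=\frac12+\frac7{80}\,\frac{974861+312100\Delta^2}{6328204+1589925\Delta^2}\,S,
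&&\chi=\frac{98025\,(146+45\Delta^2)}{4\,(6328204+1589925\Delta^2)}.\label{J2}
\end{align}
For $J=1/2$ the well depth is $U_0=2S\Er/3$, so that $\alpha=1/2+5U_0/(164\Er)$. The Fokker-Planck values of $\alpha$ and $\chi$ given in Ref.~\cite{hol} thus receive no correction from the lattice modulation or from quantized motion.

Equation \eqref{J2}, which corresponds to the cooling transition of $^{87}$Rb, shows an effect that the two-sublevel model lacks: the exponent is not a function of the lattice depth alone. The coefficient of $S$ rises from $0.0135$ to $0.0172$ as $|\Delta|$ goes from $0$ to $\infty$. At $S=100$, for example, $\alpha\approx1.92$ for $\delta=-\Gamma$ and $\alpha\approx2.20$ for $\delta=-10\,\Gamma$. The kinetic energy grows without bound in the first lattice and stays bounded in the second. The dependence comes from the Zeeman coherences contained in $X_1$, which unbalance the radiation pressures of the two beams and precess in the tensor light shift. It is distinct from the detuning dependence of the temperature caused by additional excited levels \cite{sve}.

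\textit{Asymptotic analysis.}
Write $[P]=(1+P^2)^{1/2}$ and $\Op_n(F)=e^{inx}F(P)e^{inx}$, where the symbol $F(P)$ is matrix valued. A \emph{weight} is a positive, polynomially bounded function $\omega$ with $\omega(P+y)\le K\omega(P)$ for $|y|\le1$. An operator is called $O(\omega)$ if it is a finite sum $\sum_n\Op_n(F_n)$ with $\|F_n(P)\|\le C\omega(P)$. Multiplying such an operator on both sides by $\omega(P)^{-1/2}$ gives a bounded operator. If it is Hermitian, it therefore lies between $\pm C'\omega(P)$. Constants $c,C>0$ may change from line to line.

We fix a smooth even cutoff $0\le\theta\le1$ that vanishes for $|P|\le1$ and equals one for $|P|\ge2$. We also introduce the Bessel operator
\begin{equation}
\cB f=Df''-\kappa f'/P,\qquad \cB|P|^p=Dp(p-2\alpha)|P|^{p-2}.
\label{bes}
\end{equation}
The theorem rests on three lemmas, proved in the Supplemental Material.

\medskip\noindent\textbf{Lemma 1.} Let $f$ be real and smooth, vanish on $[-1,1]$, and obey $|f^{(j)}|\le\omega[P]^{-j}$ for $j=1,2,3$. There is a Hermitian operator $\hat f$ with
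\begin{equation}
\hat f=f(P)+O(\omega/[P]),\qquad \cL\hat f=(\cB f)(P)+O(\omega/[P]^3).
\label{corr}
\end{equation}
The constants depend on $f$ and $\omega$ only through $K$. The symbols of both remainders at $P$ are linear in $f'$ and depend only on its values within a fixed distance of $P$.

\medskip\noindent\textbf{Lemma 2.} If $\alpha>1$ and $0<q<2\alpha$, then $\av{|P|^q}_T\le C+C\int_0^T(1+t)^{q/2-\alpha}dt$.
\medskip

The functions $h_\pm=\theta|P|^{2\alpha}1_{\pm P>0}$ are annihilated by $\cB$ for $|P|\ge2$. Hence $\cL\hat h_\pm=O([P]^{2\alpha-3})$, which is one power below the threshold $2\alpha-2$ at which moments become unbounded.

\medskip\noindent\textbf{Lemma 3.} (a) If $\alpha\le1$, there is no stationary state, and the time average of $\av{[P]^{-q}}_T$ tends to zero for every $q>0$. (b) If $\alpha>1$, there is a unique stationary state $\av\cdot_{\rm S}$. The time average of any $O([P]^q)$ observable with $q<2\alpha-2$ converges to its finite stationary value. Moreover,
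\begin{equation}
\Phi:=\av{\cL\hat h_+}_{\rm S}=\av{\cL\hat h_-}_{\rm S}>0,
\label{flux}
\end{equation}
and the stationary tails are as stated in (i), with $A=\Phi/(2\alpha D)$.
\medskip

To prove (i), let $f_n=P^{2n}h_+$ and $M_n(T)=\av{f_n}_T$. For every $\eta>0$, Lemma 1 bounds $\pm(\hat f_n-f_n)$ by $\eta f_n+C_\eta$. For $n\ge1$ it also bounds $\pm\big(\cL\hat f_n-4Dn(n+\alpha)f_{n-1}\big)$ by $\eta f_{n-1}+C_\eta$. We integrate $d\av{\hat f_n}/dT=\av{\cL\hat f_n}$ and let first $T\to\infty$ and then $\eta\to0$. Lemma 3 gives $M_0\sim\Phi T$, and induction gives
\begin{equation}
\lim_{T\to\infty}\frac{M_n(T)}{T^{n+1}}=\Phi\,\frac{(4D)^n\,\Gamma(\alpha+n+1)}{(n+1)\,\Gamma(\alpha+1)}=\int_0^\infty z^{2\alpha+2n}I(z)\,dz .
\label{rec}
\end{equation}
The ratios $M_n/T^{n+1}$ are the moments of $z^2$ under the momentum distribution weighted by $h_+/T$. The limiting measure has a finite exponential moment in $z^2$, so it is determined by its moments. The weighted distribution therefore converges weakly, with all moments, to $z^{2\alpha}I(z)dz$ on $z>0$. The same holds for $z<0$.

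This proves Eq.~\eqref{icd} when $g$ vanishes near the origin. For general $g$, choose $2\alpha-2<q_1<\min(q,2\alpha)$. By Lemma 2, the region $|z|<\eta$ contributes at most $C\eta^{q-q_1}T^{\alpha-1}\av{|z|^{q_1}}_T\le C\eta^{q-q_1}$, uniformly in $T\ge1$. The claims on low moments are contained in Lemmas 2 and 3.

For (ii) with $\alpha<1$, we take $f_n=\theta P^{2n}$. Then $\cL\hat f_1=4D(1-\alpha)+O(1/[P])$, and Lemma 3 gives $\av{P^2}_T\sim4D(1-\alpha)T$. The same induction yields $\av{z^{2n}}_T\to\chi^{-n}\Gamma(n+1-\alpha)/\Gamma(1-\alpha)$, which identifies the limit. For $\alpha=1$, we take $f_n=\theta P^{2+2n}\ln|P|$. Now $\cL\hat f_0=2D+O([P]^{-1/2})$, and $\cL\hat f_n=4Dn(n+1)f_{n-1}+O([P]^{2n})$ for $n\ge1$. The limits $\av{f_n}_T/T^{n+1}$ are thus the even moments of $\frac12|z|e^{-\chi z^2}dz$ on the real line. Since $\ln|P|=\frac12\ln T+O(1)$ on the support of $g$, the claim follows.

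For (iii), let $u(P,t)=\sqrt{t/\chi}\,\psi(P\sqrt{\chi/t})$, where
\begin{equation}
\psi(y)=\frac{\sqrt\pi\,{\rm sgn}\,y}{2\Gamma(\alpha+1)}\,|y|^{2\alpha}e^{-y^2}\,{}_1F_1\!\left(\tfrac32;\alpha+1;y^2\right).
\end{equation}
Kummer's equation gives $\partial_tu=\cB u$ for $P\neq0$. The expansions of ${}_1F_1$ at zero and infinity show that $\psi(y)-y$ is bounded and that $|\psi^{(j)}(y)|\le C_j|y|^{1-j}\min(1,|y|)^{2\alpha-1}$. Lemma 1 thus applies to $f_t=\theta u(\cdot,t+1)$ with the weight $\omega_t=C[P]\min\{1,[P]^2/(1+t)\}^{\alpha-1/2}$, and to $\partial_tf_t$ with the weight $\omega_t/[P]^2$. It gives $(\cL-\partial_t)\hat f_t=O(\omega_t/[P]^3)$, uniformly in $t$.

Since $1<\alpha<2$, we can choose $\nu$ with $\alpha/2<\nu<\min(1,\alpha-1/2)$. Then $\omega_t/[P]^3\le C(1+t)^{-\nu}$. The differences $\hat f_0-P$ and $\hat f_t-u(P,t)$ are uniformly bounded, and $e^{t\cL}$ contracts the operator norm. Duhamel's formula therefore yields
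\begin{equation}
\|e^{t\cL}P-u(P,t)\|\le C(1+t)^{1-\nu}.
\end{equation}
By the Cauchy-Schwarz inequality and Eq.~\eqref{mom}, replacing $e^{\tau T_0\cL}P$ by $u(P,\tau T_0)$ changes $C_P$ by at most $CT_0^{2-\nu-\alpha/2}=o(T_0^{2-\alpha})$. Equation \eqref{icd} with $g(z)=zu(z,\tau)$, which obeys $|g|\le Cz^2$, now gives Eq.~\eqref{age}. This completes the proof.

\textit{Conclusions.}
We have proved that the infinite density and the aging law are exact long-time properties of the quantum master equation of Sisyphus cooling. For any $J\to J+1$ transition, the exponent and the cutoff follow from finite linear algebra and need not be fitted. For the $2\to3$ transition, the detuning can move the gas across the aging threshold at fixed lattice depth.

We have no closed form for $A$. However, Eq.~\eqref{mom} gives $\av{|P|^{2\alpha}}_T\sim4\alpha DAT$, so one measured slope fixes the stationary tail, the ICD and the aging amplitude together. The limits hold after integration against test functions, as in a histogram, and we have not bounded the rate of convergence. Doppler cooling and neighboring hyperfine levels are absent from Eq.~\eqref{me}, as they are from the model of Ref.~\cite{hol}. They will restrict the range of momenta and detunings over which an experiment can test these predictions.

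\section{Supplemental Material}

\subsection{Microscopic coefficients}

Let $N=(2J+1)(2J+2)$ and $n_m^\pm=(J\pm m+1)(J\pm m+2)$. The dipole matrices are
\begin{equation}
d_\pm|m\rangle=\sqrt{n_m^\pm/N}\,|m\pm1\rangle_e,\qquad
d_0|m\rangle=\sqrt{2\big((J+1)^2-m^2\big)/N}\,|m\rangle_e ,
\label{cg}
\end{equation}
and $\sum_\mu d_\mu d_\mu^\dagger=1$. Every nonzero combination of $d_+$ and $d_-$ is injective, as one sees from the highest or lowest component of a vector. Hence $a_+^\dagger a_+>0$, and $G(x)\ge g_{\min}>0$ for all $x$.

Using $F(P)e^{ix}=e^{ix}F(P+1)$, Eq.~\eqref{me} becomes
\begin{align}
\cL\Op_n(F)&=\Op_n(4i\epsilon nPF)+\sum_{j=0,\pm1}\Op_{n+j}(\cM_jF),\label{harm}\\
\cM_0F&=\zeta G_0F(P)+\zeta^*F(P)G_0+\sum_{\mu,s}b_{\mu s}^\dagger\bar F_\mu(P+s)b_{\mu s},\nonumber\\
\cM_sF&=\zeta G_sF(P-s)+\zeta^*F(P+s)G_s+\sum_\mu b_{\mu,-s}^\dagger\bar F_\mu(P)b_{\mu s},\nonumber
\end{align}
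where $\bar F_\mu(P)=\int\cN_\mu(v)F(P-v)dv$. The maps $\cM_j$ involve momentum shifts of at most $2$, and $\cM_j(e^{\lambda P}X)=e^{\lambda P}\Lambda_j(\lambda)X$.

The semigroup $e^{T\cL}$ is defined by the Dyson series around free motion. Free motion preserves each norm $\|[P]^{-p}F[P]^{-p}\|$, and the rest of $\cL$ is bounded in it. Finite moments therefore remain finite. The identity $d\av F/dT=\av{\cL F}$ holds in any normal state when $F$ is a bounded function of $P$ plus terms with bounded, compactly supported symbols. By truncation of the symbols, it extends to all $O(\omega)$ operators in states with finite moments of all orders.

The matrices $b_{\mu s}$ span the same space as the $d_\mu^\dagger d_\pm$. These have no common nontrivial invariant subspace, because $d_+^\dagger d_+$ is diagonal with distinct eigenvalues and $d_0^\dagger d_\pm$ connect all neighboring values of $m$. The finite-dimensional Lindblad generator $\Lambda_0$ is thus irreducible. It has a unique stationary state $\varrho$, its kernel consists of the multiples of $1$, and its range is $\{X:\Tr\varrho X=0\}$.

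By axial symmetry $\varrho$ is diagonal, whereas $\Lambda_0'1=(d_-^\dagger d_++d_+^\dagger d_-)/2$ has zero diagonal. So $X_1$ exists. It is unique up to a multiple of $1$, which drops out of Eq.~\eqref{par}. Finally, put $c_{\mu s}=sb_{\mu s}+[X_1,b_{\mu s}]$. The identity $\Lambda_0(X_1^2)-\{X_1,\Lambda_0X_1\}=\sum[X_1,b_{\mu s}]^\dagger[X_1,b_{\mu s}]$ gives
\begin{equation}
2D=\sum_{\mu,s}\Tr\varrho\left(Z_\mu''(0)\,b_{\mu s}^\dagger b_{\mu s}+c_{\mu s}^\dagger c_{\mu s}\right)>0,\qquad Z''_\pm(0)=\tfrac25,\quad Z''_0(0)=\tfrac15 .
\end{equation}

\subsection{Details of the proofs}

\textit{Proof of Lemma 1.}
By the definitions of $D$ and $\kappa$, there are Hermitian matrices $X_2$ and $X_3$ with
\begin{equation}
\Lambda_0X_2=D-\tfrac12\Lambda_0''1-\Lambda_0'X_1,\qquad
\Lambda_0X_3=-\kappa+\sum_s\frac{\Lambda_{-s}\Psi_s}{4i\epsilon s}.
\label{X23}
\end{equation}
Write $\omega_j=\omega/[P]^j$, and let $F=\sum_{|n|\le1}\Op_n(F_n)$ with
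\begin{equation}
F_0=f+X_1f'+X_2f''+X_3\frac{f'}P,\qquad F_s=-\frac{\Psi_s}{4i\epsilon s}\frac{f'}P .
\end{equation}
Since $\Lambda_j1=0$ and $\Lambda_0X_1=-\Lambda_0'1$, Taylor's theorem gives
\begin{align}
\cM_0F_0&=Df''+(\Lambda_0X_3)f'/P+O(\omega_3),\qquad
\cM_sF_0=\Psi_sf'+O(\omega_2),\nonumber\\
\cM_{-s}F_s&=-\frac{\Lambda_{-s}\Psi_s}{4i\epsilon s}\frac{f'}P+O(\omega_3).
\end{align}
By Eqs.~\eqref{harm} and \eqref{X23}, the $n=0$ symbol of $\cL F$ is $\cB f+O(\omega_3)$. For $n=s$, the kinetic term cancels $\Psi_sf'$. The symbols $R_n$ of $\cL F$ with $n=\pm1,\pm2$ are therefore $O(\omega_2)$. Set
\begin{equation}
\hat f=F-\sum_{n\ne0}\Op_n\!\left(\frac{1_{|P|>1}R_n}{4i\epsilon nP}\right).
\end{equation}
The added terms are $O(\omega_3)$. Their kinetic contribution cancels $R_n$ for $|P|>1$, while $\omega_2\le\sqrt2\,\omega_3$ for $|P|\le1$. This proves Eq.~\eqref{corr}. The construction is linear and local. It is Hermitian because $(\cM_jF)^\dagger=\cM_{-j}(F^\dagger)$. \hfill$\square$

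\medskip\textit{Proof of Lemma 2.}
Let $\gamma=\alpha-q/2$, fix $0<\eta<\min(1,q/2)$, and put $w=1+P^2+4D(q/2-\eta)t$. Differentiating and using $P^2\le w$, we find
\begin{equation}
(\cB-\partial_t)\big(|P|^pw^{-\gamma}\big)\le Dp(p-2\alpha)|P|^{p-2}w^{-\gamma}-4D\gamma(p-2\alpha+\eta)|P|^pw^{-\gamma-1}.
\end{equation}
Take $f_t=\theta(|P|^{2\alpha}+|P|^{2\alpha-\eta})w^{-\gamma}$. Lemma 1 applies uniformly in $t$ to $f_t$ with $\omega=C[P]^{2\alpha}w^{-\gamma}$, and to $\partial_tf_t$ with $\omega/[P]^2$. Hence
\begin{equation}
(\cL-\partial_t)\hat f_t\le\left(-c[P]^{2\alpha-2-\eta}+C[P]^{2\alpha-3}\right)w^{-\gamma}\le C(1+t)^{-\gamma}.
\end{equation}
We integrate $d\av{\hat f_{T-t}}_t/dt$ from $0$ to $T$. The lemma follows from $\hat f_0\ge c|P|^q-C$ and $\av{\hat f_T}_0\le C$. \hfill$\square$

\medskip\textit{Proof of Lemma 3.}
Steps 1 and 2 establish uniqueness and the convergence of time averages. Steps 3 and 4 provide the contradiction that excludes $\Phi=0$, and step 5 collects the results. Let $\mathfrak A$ be the algebra of bounded operators that commute with $e^{2\pi iP}$. It is preserved by $e^{T\cL}$.

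\medskip\textit{Step 1: there is at most one stationary state.}
We use the support argument of Ref.~\cite{fag}. Let $\Pi\in\mathfrak A$ be the support of a stationary state, so that $\Pi\,e^{T\cL}(1-\Pi)\,\Pi=0$. Each term in the expansion of this operator in the number of emitted photons is positive and must vanish. By strong continuity, the range $\mathcal V$ of $\Pi$ is then invariant under $V_T=\exp\big(T(-i\epsilon P^2+\zeta^*G)\big)$ and under all $e^{ivx}B_\mu$ with $|v|\le1$.

Let $r=2J+1$. The matrix $B_+/\sin x$ is triangular, with the $r$ distinct nonzero constant eigenvalues $in_m^+/N$. Choose a polynomial $\sum_{j=r+1}^{2r}c_jy^j$ that equals one at each of them. Then
\begin{equation}
e^{ivx}\sin^{2r}x=\sum_{j=r+1}^{2r}c_j\,e^{ivx}\sin^{2r-j}x\;B_+^j .
\end{equation}
For $|v|\le2$, the scalar factor of $B_+^j$ contains only frequencies of modulus at most $r+1\le j$. The right side is thus a linear combination of products of jump operators, and it preserves $\mathcal V$. The case $v=0$ shows that the self-adjoint operator $\sin^{2r}x$ commutes with $\Pi$. Multiplying by $(\eta+\sin^{2r}x)^{-1}$ and letting $\eta\downarrow0$, we see that $e^{ivx}$ preserves $\mathcal V$ for $|v|\le2$. So $\Pi$ commutes with every $e^{ivx}$.

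It follows that $\Pi$ commutes with the self-adjoint operator $G=B_-\cos x-iB_+\sin x$. By the Trotter formula, $e^{-iTP^2}$ preserves $\mathcal V$ for $T\ge0$. So does the resolvent of $P^2$, first in a half-plane and then, by analyticity, on the connected resolvent set. Thus $\Pi$ commutes with $P^2$, with $e^{-ivx}P^2e^{ivx}=(P+v)^2$, and hence with all translations. It is therefore a constant matrix whose range is invariant under all $b_{\mu s}$, which forces $\Pi=1$.

If there were two stationary states, the positive and negative parts of their difference would be stationary, by uniqueness of the Jordan decomposition. They would have orthogonal nonzero supports, which is impossible.

\medskip\textit{Step 2: time averages.}
A normal state on $\mathfrak A$ is an integrable family of positive trace-class operators $\rho(\xi)$, labeled by the quasimomentum $\xi=P\bmod1$. Let $\varphi(P)\ge0$ be bounded with period one. It commutes with $V_T$ and $B_\mu$. Moreover, $\|V_T\|^2\le e^{-g_{\min}T}$ and $\bar\varphi_\mu\le C\int_0^1\varphi$. Expanding in the time of the last emission gives $\av\varphi_T\le\av\varphi_0+C\int_0^1\varphi$, that is,
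\begin{equation}
\Tr\rho_T(\xi)\le\Tr\rho_0(\xi)+C .
\end{equation}
By the Dunford-Pettis theorem, any sequence of time averages $T^{-1}\int_0^T\rho_t\,dt$ with $T\to\infty$ has a subsequence along which all matrix elements converge weakly in $L^1(d\xi)$. The limit is a positive normal functional of mass at most one.

The convergence holds on the norm closure $\mathfrak A_0$ of the elements of $\mathfrak A$ that are supported in a bounded momentum range. The Dyson series shows that $e^{T\cL}$ preserves $\mathfrak A_0$. The limit is therefore invariant on $\mathfrak A_0$, and by normality on $\mathfrak A$.

If no stationary state exists, every such limit is zero. The time average of $[P]^{-q}\in\mathfrak A_0$ then tends to zero. If $\alpha>1$, Lemma 2 bounds all moments of order below $2\alpha-2$ uniformly in time. Every limit then has mass one and is the unique stationary state. The same bounds extend the convergence to $O([P]^q)$ operators with $q<2\alpha-2$.

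\medskip\textit{Step 3: no stationary state has finite moments of all orders.}
We construct a polynomially bounded $F$ with $\cL F>0$, which contradicts $\av{\cL F}_{\rm S}=0$. Since $ce^{\lambda/2}\le Z_\mu(\lambda)\le e^\lambda$ for $\lambda\ge0$, Eq.~\eqref{Lam} gives $\Lambda_0(\lambda)1\ge ce^{3\lambda/2}-C$ and $\|\Lambda_s(\lambda)1\|\le Ce^\lambda$. We can thus fix $\lambda_0$ with
\begin{equation}
\Lambda_0(\lambda_0)1\ge1+\sum_s\|\Lambda_s(\lambda_0)1\| .
\label{dom}
\end{equation}

We next need smooth Hermitian matrices $X(\lambda)$, $0\le\lambda\le\lambda_0$, with
\begin{equation}
X(0)=X(\lambda_0)=1,\qquad \Lambda_0(\lambda)X(\lambda)\ge c\lambda^2 .
\label{Xl}
\end{equation}
Near $\lambda_0$ we take $X=1$. Near zero we take $X=1+\lambda X_1+\lambda^2X_2$, for which $\Lambda_0(\lambda)X=D\lambda^2+O(\lambda^3)$. For a small fixed $\lambda_1>0$, this also gives $\Lambda_0(\lambda_1)X\ge c\lambda_1^2X$ with $X>0$. As the semigroup is positive, $e^{t\Lambda_0(\lambda_1)}1\ge2$ for some $t$.

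For any internal state $\sigma$, the expansion in jumps shows that $\Tr\sigma e^{t\Lambda_0(\lambda)}1$ is the moment generating function of a probability law, that of the total momentum transfer. Jensen's inequality therefore gives $e^{t\Lambda_0(\lambda)}1\ge2$ for all $\lambda\ge\lambda_1$. In this range $X=\int_0^te^{t'\Lambda_0(\lambda)}1\,dt'$ obeys $\Lambda_0(\lambda)X\ge1$. A partition of unity in $\lambda$ joins the three choices and yields Eq.~\eqref{Xl}.

Let $\lambda(y)$ be smooth and nonincreasing, equal to $\lambda_0$ for $y\le2$ and to $1/y$ for large $y$. For large $L$, define
\begin{gather}
\lambda_P=\lambda(P/L),\qquad f(P)=\exp\int_0^P\lambda_{P'}\,dP',\nonumber\\
F_0=fX(\lambda_P),\qquad F_s=-1_{P>L}\,\frac{f\,\Lambda_s(\lambda_P)X(\lambda_P)}{4i\epsilon sP}.
\end{gather}
Then $F=\sum_{|n|\le1}\Op_n(F_n)$ is Hermitian and $O([P]^L)$. The function $\omega=\lambda_P^2f$ is a weight with $K$ independent of $L$, and the following estimates are uniform in $L$.

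Because $|d\lambda_P/dP|\le C\lambda_P^2/L$, we have $F_0(P+y)=e^{\lambda_Py}F_0(P)+O(\omega/L)$ for $|y|\le2$. Thus $\cM_jF_0=f\Lambda_j(\lambda_P)X(\lambda_P)+O(\omega/L)$. Also $F_s=O(\omega/L)$, since $\Lambda_s(\lambda)X(\lambda)=O(\lambda)$ and $1/P\le C\lambda_P/L$ for $P>L$. Equation \eqref{harm} gives
\begin{equation}
\cL F=f\Lambda_0(\lambda_P)X(\lambda_P)+\sum_s\Op_s\!\left(1_{P\le L}\,e^{\lambda_0P}\Lambda_s(\lambda_0)1\right)+O(\omega/L).
\end{equation}
Note that $\Op_s(e^{\lambda_0P}H)=e^{\lambda_0P/2}\Op_s(H)e^{\lambda_0P/2}$ for any symbol $H$. The middle term is therefore at least $-f\,1_{P\le L+1}\sum_s\|\Lambda_s(\lambda_0)1\|$. Equations \eqref{dom} and \eqref{Xl} now give $\cL F\ge(c-C/L)\,\omega$, which is strictly positive for large $L$.

\medskip\textit{Step 4: a vanishing flux makes all moments finite.}
Let $\beta=\max(\alpha,1)$ and $h=\theta|P|^{2\beta}$, so that $\cB h\ge0$ for $|P|\ge2$. Suppose a stationary state has $\av{\cL\hat h}_{\rm S}=0$. We claim that, for $p>2\beta$,
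\begin{equation}
\av{[P]^{p-3}}_{\rm S}<\infty\quad\Longrightarrow\quad\av{[P]^{p-2}}_{\rm S}<\infty .
\label{boot}
\end{equation}
Let $\vartheta(y)$ be smooth and nondecreasing on $y>0$, equal to $y^{p-2\beta}$ for $y\le1$ and constant for $y\ge2$. For $R\ge2$, define $f_R$ by $f_R(0)=0$ and $f_R'=R^{p-2\beta}\vartheta(|P|/R)\,h'$. It differs from a multiple of $h$ by a function with compactly supported derivative, so $\av{\cL\hat f_R}_{\rm S}=0$. Lemma 1 applies with $\omega=C[P]^p$, uniformly in $R$, and gives $\av{\cB f_R}_{\rm S}\le C\av{[P]^{p-3}}_{\rm S}$. On the other hand,
\begin{equation}
\cB f_R=R^{p-2\beta}\left(\vartheta\,\cB h+D|h'|\vartheta'/R\right)\ge c|P|^{p-2}1_{2\le|P|\le R}-C .
\end{equation}
Letting $R\to\infty$ proves Eq.~\eqref{boot}. Its hypothesis holds for $p=2\beta+1/2$, trivially if $\beta=1$ and by step 2 otherwise. By iteration all moments are finite, contrary to step 3. Every stationary state therefore has $\av{\cL\hat h}_{\rm S}\ne0$.

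\medskip\textit{Step 5: conclusion.}
Let $\alpha\le1$ and suppose a stationary state exists. Define $h_R$ by $h_R(0)=0$ and $h_R'=\big(1-\theta(P/R)\big)h'$. Then $\av{\cL\hat h_R}_{\rm S}=0$. The symbols of $\cL\hat h_R$ are uniformly bounded and agree with those of $\cL\hat h$ for $|P|<R-C$. Hence $\av{\cL\hat h}_{\rm S}=0$, contrary to step 4. Together with step 2, this proves (a).

Let $\alpha>1$ and $\Phi_\pm=\av{\cL\hat h_\pm}_{\rm S}$. For smooth $\varphi$ with compact support in $(0,\infty)$, define $f_R(0)=0$ and $f_R'=h_+'\int_{P/R}^\infty\varphi$. Again $\av{\cL\hat f_R}_{\rm S}=0$. By Lemma 1, the operator $\cL\hat f_R+Dh_+'\varphi(P/R)/R$ is $O([P]^{2\alpha-3})$, uniformly in $R$. Its symbols agree with those of $(\int\varphi)\cL\hat h_+$ for $|P|<cR$. Dominated convergence gives
\begin{equation}
\lim_{R\to\infty}2\alpha D\,R^{2\alpha-2}\av{(P/R)^{2\alpha-1}\varphi(P/R)}_{\rm S}=\Phi_+\int\varphi .
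\end{equation}
Thus $R^{2\alpha-2}\av{1_{R<P\le2R}}_{\rm S}\to\frac{\Phi_+}{2\alpha D}\int_1^2y^{1-2\alpha}dy$. In particular $\Phi_+\ge0$, and summing over dyadic intervals gives the tail formula. The same holds for $\Phi_-$.

The reflection $x\to-x$, combined with the internal rotation $e^{i\pi J_z/2}$, changes each $B_\mu$ by a constant phase. It is therefore a symmetry of $\cL$ and of the unique stationary state. The two tails are equal, so $\Phi_+=\Phi_-$. Their sum is nonzero by step 4, which proves (b). \hfill$\square$

\subsection{Dependence on the transition and on the detuning $\delta$}

We now evaluate Eq.~\eqref{par}. For $\mu,\nu=\pm$, put
\begin{equation}
g_{\mu\nu}=d_\mu^\dagger d_\nu,\qquad
\mathcal CX=\sum_{\mu'=0,\pm}d_{\mu'}Xd_{\mu'}^\dagger,\qquad
K_{\mu\nu}X=\zeta g_{\mu\nu}X+\zeta^*Xg_{\mu\nu}+d_\mu^\dagger(\mathcal CX)d_\nu .
\end{equation}
Let $K_d=K_{--}-K_{++}$ and $g_d=g_{--}-g_{++}=-2(2J+3)J_z/N$. Then
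\begin{equation}
\Lambda_0=\tfrac12(K_{++}+K_{--}),\qquad
\Lambda_s=\tfrac14\big(K_d+sK_{-+}-sK_{+-}\big),\qquad
\Lambda_s'1=-\tfrac{i}2\Delta\big(sg_d+g_{-+}-g_{+-}\big).
\end{equation}
We have $X_1=Y+Y^\dagger$, where $Y$ raises $m$ by two and solves $(K_{++}+K_{--})Y=-g_{-+}$. Define
\begin{equation}
\ell_1(X)=\Tr\varrho K_dX,\qquad \ell_2(Y)=\Tr\varrho K_{+-}Y,\qquad \ell_3(Y)=\Tr\varrho\,d_+^\dagger(\mathcal CY)d_- .
\end{equation}
Let $r_{\rm tot}=\Tr\varrho G_0$ be the total scattering rate and $r_0=\sum_s\Tr\varrho\,b_{0s}^\dagger b_{0s}$ the rate of $\pi$ emission. Since $\varrho$ is diagonal, Eq.~\eqref{par} reduces to
\begin{align}
2D&=\tfrac75r_{\rm tot}-\tfrac15r_0+2\,{\rm Re}\,\ell_3(Y),\label{Dred}\\
-16\epsilon\kappa&=\Delta\,\ell_1(g_d)+2\Delta\,{\rm Re}\,\ell_2(g_{-+})+{\rm Im}\,\ell_1(K_{+-}Y)-{\rm Im}\,\ell_2(K_dY).\label{kred}
\end{align}

On diagonal matrices, $K_{++}$ generates jumps $m\to m+1$ at rate $2n_m^+(J+m+2)(J-m)/N^2$ and $m\to m+2$ at rate $n_m^+(J-m)(J-m-1)/N^2$. The generator $K_{--}$ is its mirror image, and these rates determine $\varrho$. For the coherences, write $Y_{m+1,m-1}=y_m(g_{-+})_{m+1,m-1}$ with $|m|\le J-1$. Equation \eqref{cg} gives
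\begin{align}
N\tilde y_m&:=(J+m)(J+m-1)y_{m-1}+2(J^2-m^2)y_m+(J-m)(J-m-1)y_{m+1},\nonumber\\
N(K_{\pm\pm}y)_m&=(\zeta n^\pm_{m+1}+\zeta^*n^\pm_{m-1})y_m+n^\pm_{m\pm1}\tilde y_{m\pm1},\nonumber\\
N^2(K_{+-}Y)_{mm}&=\zeta n_m^+n^-_{m+2}\,y_{m+1}+\zeta^*n^+_{m-2}n_m^-\,y_{m-1}+n_m^+n_m^-\,\tilde y_m .
\end{align}
The last term alone gives $\ell_3$. The equation for $Y$ becomes $\big((K_{++}+K_{--})y\big)_m=-1$, a linear system with $2J-1$ unknowns.

For $J=1/2$ we have $Y=g_{-+}=0$, $r_{\rm tot}=2/3$, $r_0=1/9$ and $\ell_1(g_d)=8/27$. Thus $D=41/90$ and $\kappa=S/54$, which is Eq.~\eqref{J12}.

For $J=1$ we find $\varrho={\rm diag}(9,4,9)/22$, $r_{\rm tot}=25/44$, $r_0=1/11$, $y_0=6/5$ and $\ell_3(Y)=2/55$. The four terms of Eq.~\eqref{kred}, including their signs, are $25$, $5$, $1$ and $5$ times $\Delta/132$. Thus $D=17/40$ and $\kappa=3S/176$, which is Eq.~\eqref{J1}.

For $J=2$ we have $N=30$. With $Z=1307$,
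\begin{equation}
\varrho={\rm diag}(477,120,113,120,477)/Z,\qquad r_{\rm tot}=658/Z,\qquad r_0=1232/(15Z).
\end{equation}
The three functionals are
\begin{align}
N^2Z\,\ell_1(X)&=-1008\big(53(X_{2,2}-X_{-2,-2})+4(X_{1,1}-X_{-1,-1})\big),\nonumber\\
N^3Z\,\ell_2(Y)&=4032\big(43y_0+(62-65i\Delta)y_1+(62+65i\Delta)y_{-1}\big),\nonumber\\
N^3Z\,\ell_3(Y)&=302976\,y_0+462384\,(y_1+y_{-1}).
\end{align}
The coherences obey
\begin{equation}
18y_0-4(y_1+y_{-1})=30,\qquad (76\mp40i\Delta)y_{\pm1}-16y_0-4y_{\mp1}=150 .
\end{equation}
The terms $\mp40i\Delta$ come from the difference between the mean light shifts of $m=0$ and $m=\pm2$. They have no counterpart for $J\le1$. With $Q=146+45\Delta^2$, the solution is
\begin{equation}
y_0=\frac{420+75\Delta^2}{Q},\qquad y_{\pm1}=a\left(1\pm\frac{i\Delta}2\right),\qquad a=\frac{795}{2Q}.
\end{equation}
It gives
\begin{align}
N^2\,{\rm Im}(K_{+-}Y)_{2,2}&=-18a\Delta,& N^2\,{\rm Im}(K_{+-}Y)_{1,1}&=(12a-36y_0)\Delta,\nonumber\\
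N(K_dy)_0&=-i\Delta(28y_0+4a),& N(K_dy)_1&=\left(\tfrac{18}5+14\Delta^2-27i\Delta\right)a+\tfrac{16}5y_0 .
\end{align}
Under $m\to-m$, the entries of $K_{+-}Y$ are conjugated, and those of $K_dy$ are conjugated and change sign. In units of $4032\Delta/(N^4Z)$, the four terms of Eq.~\eqref{kred} are therefore
\begin{equation}
23100,\qquad 10020,\qquad 72y_0+453a,\qquad 1620y_0+(3988+1820\Delta^2)a .
\end{equation}
Adding them and using Eq.~\eqref{Dred}, we obtain
\begin{equation}
\kappa=\frac{7\,(974861+312100\Delta^2)}{3921000\,Q}\,S,\qquad
D=\frac{6328204+1589925\Delta^2}{98025\,Q},
\end{equation}
which is Eq.~\eqref{J2}.

\end{document}
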